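# A Decision Algorithm for Logarithmic Transformations of Arbitrary Order to KdV-type Hirota Bilinear Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a polynomial differential equation has a KdV-type Hirota bilinear form under a logarithmic transformation of any order. The result covers every constant-coefficient equation with a nontrivial travelling-wave reduction, in any dimension, and extends to variable coefficients. It rests on an explicit bound for the order of the transformation. No bound polynomial in both the degree and the order of the equation exists. In the narrower setting of Ye, Wang, Chang and He, the bilinear form is unique and is given by a closed formula. As an application, the Lax and Kaup–Kupershmidt equations have no single logarithmic bilinear form, even with variable coefficients.

**Keywords:** Hirota bilinear form, KdV-type bilinear equation, logarithmic transformation, decidability, symbolic computation.

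## 1. Introduction

Hirota's direct method, introduced in 1971, produces exact solutions of a nonlinear equation once a bilinear form is known [1]. Hietarinta [2] searched for the integrable bilinear equations of KdV type. Programs for finding the form of a given equation were written by Zhou, Fu and Li [3] and by Yang and Ruan [4]. Ye, Wang, Chang and He [5] read the bilinear polynomial off the linear terms. Their algorithm looks for an identity

$$W\big(2\alpha(\ln f)_{nx}\big)=\partial_x^m\frac{P(D)f\cdot f}{f^2},\qquad n=0,1,2, \tag{1.1}$$

and they announce, without proof, that $\alpha$ is unique for given $n$ and $m$. Later methods include the package PDEBellII [6], based on Bell polynomials [7], and the method of Kumar and Mohan [8]. Surveys are given in [9, 10]. The converse passage, from bilinear to nonlinear equations, is treated in [11, 12].

These methods work within an ansatz. To our knowledge, none proves that its failure excludes a transformation of higher order. The question is not vacuous, since Section 4 gives an equation for which order three is forced. The leading-order analysis of the Painlevé test [13] often limits the order. It gives no bound when the dominant terms annihilate every power of $x$, as $uu_xu_{xxx}+u_x^2u_{xx}-2uu_{xx}^2$ does.

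In this paper the transformation is an arbitrary linear differential operator applied to $\ln f$, and the identity (1.1) is not required. We ask only that solutions of the bilinear equation give solutions of $W=0$. Theorem 1 bounds the order of every such transformation, and Theorem 3 turns the bound into a decision algorithm. Theorem 2 replaces the search in [5] by a formula and proves the announced uniqueness in a stronger form.

## 2. Hirota Bilinear Method

Let $x=(x_1,\dots,x_d)$. All functions are complex analytic. For an even polynomial $P$,

$$P(D)f\cdot f=P(\partial_y)f(x+y)f(x-y)\big|_{y=0}.$$

With $q=2\ln f$ this becomes [7]

$$E_P(q):=\frac{P(D)f\cdot f}{f^2}=P(\partial_y)\exp\Big(\tfrac12q(x+y)+\tfrac12q(x-y)-q(x)\Big)\Big|_{y=0}. \tag{2.1}$$

For instance, $D_x^4+D_xD_t$ gives $q_{4x}+3q_{xx}^2+q_{xt}$, whose $x$-derivative is the KdV equation for $u=q_{xx}$.

Throughout, $W$ is a polynomial in $u$ and its derivatives, of degree $R\ge1$ and order at most $s$, where $s\ge1$.

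**Definition.** A *logarithmic bilinear form* of $W$, or briefly a *form*, is a pair

$$u=u_0+A(\partial)q,\qquad P(D)f\cdot f=0, \tag{2.2}$$

such that every local solution $f$ without zeros gives a solution of $W=0$. Here $u_0$ is a constant, $A\neq0$ has degree $a$, and $P$ has degree $2N\ge4$. We call $a$ the *order* of the form, and write $A_a$ and $P_{2N}$ for the top homogeneous parts.

In a *variable form*, $u_0$ and the coefficients of $A$ are analytic on some domain, and the bilinear equation is

$$P_{2N}(x,D)f\cdot f+\sum_{|\beta|+|\gamma|<2N}r_{\beta\gamma}(x)\,\partial^\beta f\,\partial^\gamma f=0. \tag{2.3}$$

The case $N=1$ is omitted because $E_P=0$ is then a linear equation for $q$. Variable forms include the forms (2.2), and their class is preserved by analytic changes of the independent variables.

The *weight* of a monomial is its total number of differentiations. Let $W^{[a]}$ be the sum of the terms of $W$ for which $a\cdot\text{degree}+\text{weight}$ is largest. Let $W^*$ be the sum of the terms of largest weight among those of degree $R$. A term of degree $r$ has weight at most $rs$, so

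$$W^{[a]}=W^*\quad\text{for }a>Rs. \tag{2.4}$$

For $k\in\mathbb C^d$, let $W_k$ be the ordinary differential polynomial obtained by putting $u=U(\xi)$, $\xi=k\cdot x$. Variable coefficients are first frozen at a point $x_0$. We consider two settings.

* **(C)** $W$ has constant coefficients and $W_k\ne0$ for some $k$. We seek forms (2.2).
* **(V)** $W$ has analytic coefficients and $(W^*)_k\neq0$ for some $k$ and $x_0$. We seek variable forms.

Setting (C) contains every constant-coefficient equation with a linear term, hence every equation to which [5] applies.

## 3. Principles of the Algorithm

### 3.1 Reduction modulo a bilinear equation

Let $E$ be the left side of (2.3) divided by $f^2$. It is a differential polynomial in $q$ of weight at most $2N$. Its part of weight $2N$ is $E_{P_{2N}}$, and its terms of order $2N$ make up $P_{2N}(x,\partial)q$.

After a linear change of variables and division by a coefficient, on a smaller domain if necessary,

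$$E=\partial_1^{2N}q-Z,$$

where $Z$ contains only derivatives with fewer than $2N$ differentiations in $x_1$. Call such derivatives *free*.

In a differential polynomial $G(q)$, repeatedly replace $\partial^\beta\partial_1^{2N}q$ by $\partial^\beta Z$. Each step lowers the number of $x_1$-differentiations in the factor replaced. The process therefore ends with a polynomial $\operatorname{rem}G$ in free derivatives. This is Ritt's reduction [14].

**Lemma 1.** *$G$ vanishes on all solutions of $E=0$ if and only if $\operatorname{rem}G=0$. In that case $G=\sum g_\beta\,\partial^\beta E$ with differential polynomials $g_\beta$. Every variable form satisfies $2N\le s+a$.*

*Proof.* The difference $G-\operatorname{rem}G$ has the stated shape. By the Cauchy–Kovalevskaya theorem, finitely many free derivatives of a solution can be prescribed arbitrarily at any point. This proves the first two claims.

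Now take $G=W(u_0+Aq)$. It is nonzero, because $Aq=u-u_0$ is solvable near a generic point for every analytic $u$. Its order is at most $s+a$. If $s+a<2N$, then $\operatorname{rem}G=G\neq0$. ∎

**Lemma 2.** *Suppose $W$ has a variable form, and let $x_0$ be a generic point of its domain. For every $k$ and every solution $g\ne0$ of $D_\xi^{2N}g\cdot g=0$, the function*

$$U=2A_a(x_0,k)\,(\ln g)^{(a)}\qquad(\text{plus }u_0(x_0)\text{ if }a=0)$$

*satisfies $(W^{[a]})_k(U)=0$. In particular this holds for $g=\xi$.*

*Proof.* Reduction never raises the weight. It keeps the weight only when the weight-$2N$ part of $E$ is used and no derivative falls on a coefficient. So if $\operatorname{rem}G=0$, the top-weight part of $G$, frozen at $x_0$, has remainder zero modulo the frozen $E_{P_{2N}}$.

For $G=W(u_0+Aq)$ that part is $W^{[a]}(A_aq)$, with $u_0$ added to the argument when $a=0$. The plane wave $f=g(k\cdot x)$ solves the frozen equation, which gives the claim. Finally, $g=\xi$ is a solution because $2N\ge4$. ∎

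### 3.2 An elliptic solution

One simple zero of $g$ yields only the usual leading-order test. We need a solution with infinitely many zeros. Elliptic solutions of bilinear equations go back to Nakamura [15]. Here one is needed for every $N$, with no constant term in the equation. For a lattice $\Lambda$ and $j\ge3$, put

$$\varepsilon_j(\xi)=\sum_{\omega\in\Lambda}(\xi-\omega)^{-j}.$$

**Lemma 3.** *For each $N\ge2$ there are a lattice $\Lambda$ and a constant $\gamma$ such that $g=e^{\gamma\xi^2}\sigma(\xi;\Lambda)$ solves $D_\xi^{2N}g\cdot g=0$. For this solution, $(\ln g)^{(j)}=(-1)^{j-1}(j-1)!\,\varepsilon_j$ for $j\geq3$.*

*Proof.* The Taylor coefficients of the Weierstrass function $\sigma$, and of $\psi=\sigma^2\wp=\sigma'^2-\sigma\sigma''$, are polynomials in the invariants $g_2,g_3$. For all values of the invariants, the addition theorem gives

$$g(\xi+y)g(\xi-y)=e^{2\gamma(\xi^2+y^2)}\big(\sigma(\xi)^2\psi(y)-\psi(\xi)\sigma(y)^2\big).$$

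So $g$ is a solution if the coefficients of $y^{2N}$ in $e^{2\gamma y^2}\psi(y)$ and $e^{2\gamma y^2}\sigma(y)^2$ both vanish. These are two polynomial equations in $(\gamma,g_2,g_3)\in\mathbb C^3$. They hold at the origin, where $\sigma=y$ and $\psi=1$. Their zero set therefore has positive dimension and contains a nonzero point.

Suppose $g_2^3=27g_3^2$ at that point. Then $g_2=4\kappa^4/3$ and $g_3=-8\kappa^6/27$ for some $\kappa$. Moreover $g=e^{\gamma'\xi^2}S(\xi)$, where $\gamma'=\gamma-\kappa^2/6$ and $S=\sinh(\kappa\xi)/\kappa$, read as $\xi$ if $\kappa=0$. Hence

$$g(\xi+y)g(\xi-y)=e^{2\gamma'(\xi^2+y^2)}\big(S(\xi)^2-S(y)^2\big).$$

The coefficient of $y^{2N}$ vanishes for all $\xi$. This forces first $\gamma'=0$ and then $\kappa=0$, so the point is the origin, a contradiction. Thus the invariants belong to a lattice. The last formula follows from $(\ln\sigma)''=-\wp$. ∎

### 3.3 Independence of high derivatives

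Put

$$a_0(R,s)=(8s)^{66R^3}.$$

**Lemma 4.** *Let $a\ge a_0(R,s)$. For every lattice and every nonzero homogeneous polynomial $\Phi$ of degree $R$,*

$$\Phi(\varepsilon_a,\dots,\varepsilon_{a+s})\not\equiv0 .$$

*Proof.* We expand the left side over tuples of lattice points and find a point where one group of terms dominates. Set

$$b=8s,\qquad T=b^R,\qquad M=T^{3R}.$$

Then $M\ge512$ and $a\ge M^{22R}$.

Rescaling $\Lambda$ replaces $\Phi$ by another nonzero homogeneous polynomial, so assume that $1$ is a shortest nonzero vector of $\Lambda$. A closed disc of radius $r$ then contains at most $(2r+1)^2$ lattice points.

Let $\Delta$ be the disc $|\xi-\frac12|<\frac14$, and write $z_\omega=(\xi-\omega)^{-1}$. On $\Delta$ we have $|z_\omega|\le4$. Counting points in dyadic annuli gives

$$\sum_\omega|z_\omega|^3\le9\cdot64+25\sum_{j\ge0}2^{-j}<4^5. \tag{3.1}$$

Replace each monomial $X_{j_1}\cdots X_{j_R}$ of $\Phi(X_0,\dots,X_s)$ by the average of $Y_1^{j_1}\cdots Y_R^{j_R}$ over permutations of the $Y_i$. This gives a nonzero symmetric polynomial $\varphi$, of degree at most $s$ in each variable, with

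$$\Phi(\varepsilon_a,\dots,\varepsilon_{a+s})=\sum_{(\omega_1,\dots,\omega_R)\in\Lambda^R}\varphi(z_{\omega_1},\dots,z_{\omega_R})\prod_i z_{\omega_i}^a. \tag{3.2}$$

Normalize $\|\varphi\|=1$, where $\|\cdot\|$ is the sum of the moduli of the coefficients.

*(a) Some term is large.* Let $\xi\in\Delta$. For the lattice points $0,1,\dots,s$ we have $|z_i|\ge1/s$, so $|z_i-z_j|\ge s^{-2}$ for $i\ne j$. The Lagrange basis polynomials for these nodes have norm at most $(5s^2)^s$. Interpolating $\varphi$ in all variables gives

$$1\le\big((s+1)(5s^2)^s\big)^R\max|\varphi(z_{i_1},\dots,z_{i_R})|\le b^{2sR}\max|\varphi(z_{i_1},\dots,z_{i_R})|.$$

So some term of (3.2) with all $\omega_i\in\{0,\dots,s\}$ has modulus at least

$$\mu=b^{-2sR}s^{-aR}.$$

*(b) The tail is small.* Let $\Lambda_0=\{\omega\in\Lambda:|\omega|\le T+1\}$. Outside $\Lambda_0$ we have $|z_\omega|<1/T$. By (3.1), the terms of (3.2) with some $\omega_i\notin\Lambda_0$ have total modulus at most

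$$R\,4^{sR}\,(4^{a+2})^{R-1}\,4^5\,T^{3-a}\le R\,\big(b^{3s+8}2^{-a}\big)^R\mu\le\mu/4 .$$

The last step uses $b^{3s+8}\le2^{2b^2}$ and $a\ge b^{66}$.

*(c) The remaining terms vary at different rates.* Group them by the multiset $m=\{\omega_1,\dots,\omega_R\}$ drawn from $\Lambda_0$. There are at most $(2T+3)^{2R}\le M$ multisets. By symmetry of $\varphi$, the terms in a group are equal. Their sum is

$$F_m=C_m\Pi_m^{-a-s},\qquad \Pi_m=\prod_{\omega\in m}(\xi-\omega),$$

where $C_m$ is a polynomial of degree at most $Rs$. Discard those $m$ with $C_m=0$. By (a), $\max_m|F_m|\ge\mu$ throughout $\Delta$.

For $m\ne m'$, let $J$ be the set of points with different multiplicities in $m$ and $m'$. Then

$$\frac{\Pi_m'}{\Pi_m}-\frac{\Pi_{m'}'}{\Pi_{m'}}=\frac{Q_{mm'}(\xi)}{\prod_{\omega\in J}(\xi-\omega)},\qquad\deg Q_{mm'}<|J|\le2R. \tag{3.3}$$

The residues are nonzero integers and lattice points are at least $1$ apart. Hence $|Q_{mm'}(\omega)|\ge1$ for $\omega\in J$.

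The polynomials $C_m$ and $Q_{mm'}$ have at most $MRs+M^2R\le M^3$ zeros in all. Remove from $\Delta$ the discs of radius $M^{-2}$ about these zeros. The remaining set $\Delta'$ has area at least $\pi/16-\pi/M>1/6$.

Let $\xi\in\Delta'$. Then $|C_m'/C_m|\le M^3$. For $\omega\in J$ we have $|\xi-\omega|\le T+2<M$. Hence each zero $\zeta$ of $Q_{mm'}$ satisfies

$$|\omega-\zeta|\le\big(1+(T+2)M^2\big)|\xi-\zeta|\le M^3|\xi-\zeta|.$$

It follows that $|Q_{mm'}(\xi)|\ge M^{-6R}$, and (3.3) has modulus at least $M^{-8R}$. So $\rho=F_m/F_{m'}$ satisfies

$$|\rho'/\rho|\ge aM^{-8R}-2M^3\ge\tfrac12aM^{-8R}\quad\text{on }\Delta'. \tag{3.4}$$

*(d) One group dominates somewhere.* We use the classical length–area argument. The rational function $\rho$ has degree at most $3Ra$. Let $\Omega$ be the subset of $\Delta'$ where $(2M)^{-1}\le|\rho|\le2M$. A change of variables gives

$$\int_\Omega|\rho'/\rho|^2\le3Ra\int_{(2M)^{-1}\le|\zeta|\le2M}|\zeta|^{-2}=12\pi Ra\ln(2M).$$

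With (3.4), the area of $\Omega$ is at most

$$48\pi R\ln(2M)\,M^{16R}/a\le M^{16R+3}/a.$$

The union of these sets over all pairs has area at most $M^{16R+5}/a\le1/M<1/6$.

Choose $\xi\in\Delta'$ outside this union. There the largest $|F_m|$ exceeds each of the others by a factor of more than $2M$. Hence $|\sum_mF_m|\ge\mu/2$. By (b), the sum (3.2) is nonzero at $\xi$. ∎

### 3.4 The order of the logarithmic transformation

**Theorem 1.** *In both settings, every form has $a<a_0(R,s)$ and $2N\le s+a$. In setting (C), also $2N\le2s+2$.*

*Proof.* Lemma 1 gives $2N\le s+a$.

Consider setting (V), and suppose $a\ge a_0$. Choose $x_0$ and $k$ generic, so that $(W^*)_k\ne0$ and $A_a(x_0,k)\ne0$. Apply Lemma 2 to the solution from Lemma 3. By (2.4), $(W^*)_k(U)=0$. Here $U^{(j)}$ is a nonzero constant multiple of $\varepsilon_{a+j}$, and $(W^*)_k$ is homogeneous of degree $R$. This contradicts Lemma 4.

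In setting (C), choose $k$ with $W_k\ne0$ and $A_a(k)P_{2N}(k)\neq0$. Restriction to plane waves turns the given form into a form of $W_k$ with the same $a$ and $N$. In particular $W_k$ has solutions, so it is not a constant. An equation in one independent variable always satisfies (V). Since $a_0$ increases with $R$, we get $a<a_0(R,s)$.

It remains to bound $N$ in setting (C). For $a=0$ we already have $2N\le s$. Let $a\ge1$ and suppose $N\ge s+2$. Then every $g=\prod_{i=0}^s(\xi-c_i)$ solves $D_\xi^{2N}g\cdot g=0$, because $g(\xi+y)g(\xi-y)$ has degree less than $2N$ in $y$.

In Lemma 2 applied to $W_k$, the functions $U,\dots,U^{(s)}$ are now nonzero multiples of the power sums

$$\sum_{i=0}^s(\xi-c_i)^{-a-j},\qquad 0\le j\le s.$$

Their Jacobian in the $c_i$ is a nonzero multiple of a Vandermonde determinant, so they are algebraically independent. They cannot satisfy the nonzero equation $(W_k)^{[a]}=0$. ∎

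The next result shows that the bound must be large and that the hypothesis cannot be dropped.

**Proposition.**

1. *If $a\ge2$ and $\binom{R+s}{s}>R(Rs+1)(a+s)$, then some ordinary equation of degree $R$ and order at most $s$ has a form of order $a$.*
2. *The equation $\partial(u,u_x,u_{xx})/\partial(x,y,z)=0$, which vanishes on all plane waves, has forms of every order $a\ge2$.*

*Proof.* The equation $D_x^4f\cdot f=0$ reads $v_{xx}=-3v^2$, where $v=q_{xx}$. So for $j\ge2$, $\partial_x^jq$ is a fixed polynomial of weight $j$ in $v$ and $v_x$, which have weights $2$ and $3$. Put $u=\partial_x^aq$.

There are $\binom{R+s}{s}$ monomials of degree $R$ in $u,\dots,\partial_x^su$. They lie in $Rs+1$ weight spaces of $\mathbb C[v,v_x]$, each of dimension at most $R(a+s)$. So they are linearly dependent, which proves the first claim.

For the second, $u,u_x,u_{xx}$ are all functions of $v$ and $v_x$, so their Jacobian vanishes. ∎

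For $R=s$, the first claim gives orders that grow exponentially in $s$. For fixed $R\ge3$, it gives orders of size $c_Rs^{R-1}$ with $c_R>0$, while Theorem 1 is polynomial in $s$.

### 3.5 A closed formula for identities of type (1.1)

We use the Gel'fand–Dikii symbols [16]. The degree-$r$ part of a constant-coefficient $W$ corresponds to a symmetric polynomial $w_r(k_1,\dots,k_r)$, in which $k_i$ stands for differentiation of the $i$-th factor. Write $L=w_1$. The superscript "top" denotes the top homogeneous part.

**Theorem 2.** *Suppose that*

$$W\big(A(\partial)q\big)=B(\partial)E_P(q) \tag{3.5}$$

*with constant coefficients, $A,B\ne0$, $P(0)=0$ and $\deg P\ge4$. Then:*

1. *$\deg P=2R$, and $A=\alpha\ell^n$ for a linear form $\ell$ and some $n\le2$.*
2. *Up to a constant factor, $B(\kappa)$ is the greatest common divisor of the coefficients of $w_2(k,\kappa-k)$, viewed as a polynomial in $k$.*
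3. *The transformation and the bilinear polynomial are*

$$A(k)=2^{\deg B}\,(4^{R-1}-1)\,\frac{L^{\rm top}(k)}{w_2^{\rm top}(k,k)},\qquad P=\frac{LA}{B}. \tag{3.6}$$

*Thus $A$ is unique, and $B$ and $P$ are unique up to reciprocal constant factors.*

*Proof.* By (2.1), the symbols of $E_P$ are

$$e_r=\frac1{r!}P(\partial_y)\prod_{i=1}^r\big(\cosh(k_i\cdot y)-1\big)\Big|_{y=0}.$$

They vanish for $r>N$, and

$$e_1=P,\qquad e_N=\frac1{2^NN!}\prod_{i=1}^N(k_i\cdot\partial_k)^2P_{2N}(k),$$

$$e_2=\tfrac14\big(P(k_1+k_2)+P(k_1-k_2)-2P(k_1)-2P(k_2)\big).$$

Identity (3.5) says

$$w_r\prod_{i=1}^rA(k_i)=B(k_1+\dots+k_r)\,e_r\quad\text{for all }r. \tag{3.7}$$

Since $e_N\neq0$, we get $N=R$. The case $r=1$ gives $LA=BP$.

Take $r=N\ge2$. The polynomial $A(k_1)$ is coprime to $B(k_1+\dots+k_N)$, so it divides $e_N$. As $e_N$ is a quadratic form in $k_1$, $A$ is homogeneous of degree at most $2$.

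Suppose the degree is $2$. Then $e_N$ is a constant multiple of $\prod A(k_i)$. Setting all $k_i$ equal shows that $P_{2N}$ is a nonzero multiple of $A^N$. If $A(k_1)=0$, then $e_N(k_1,k,\dots,k)=0$, and therefore

$$0=(k_1\cdot\partial_k)^2A^N=N(N-1)A^{N-2}(k_1\cdot\nabla A)^2.$$

So every isotropic vector of $A$ lies in its kernel, and $A$ has rank one. This proves the first claim.

Now take $r=2$, $k_1=k$ and $k_2=\kappa-k$. Regard both sides of (3.7) as polynomials in $k$ over $\mathbb C[\kappa]$. The top parts in $k$ of $A(k)A(\kappa-k)$ and $e_2(k,\kappa-k)$ are $\pm A(k)^2$ and $(4^{N-1}-1)P_{2N}(k)$. These have constant coefficients, so both polynomials are primitive. Gauss's lemma gives the second claim.

Finally, take top homogeneous parts in (3.7) for $r=2$, and put $k_1=k_2=k$:

$$w_2^{\rm top}(k,k)A^2=2^{\deg B}(4^{N-1}-1)B^{\rm top}P_{2N}=2^{\deg B}(4^{N-1}-1)L^{\rm top}A .$$

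This is (3.6). ∎

So for identities (3.5), the restriction $n\le2$ in [5] loses nothing after a linear change of variables. One gcd, two divisions and one identity test replace the loops over $n$ and $m$ and the solution for $\alpha$.

## 4. An Example of the Algorithm

Consider the stationary generalized Kuramoto–Sivashinsky equation

$$u_{4x}+4u_{3x}+u_{xx}+30uu_x=0. \tag{4.1}$$

For $a<3$ we have $W^{[a]}=u_{4x}$, and for $a>3$ we have $W^{[a]}=30uu_x$. Neither passes the test of Lemma 2 with $g=\xi$. So every form has $a=3$, and the same test shows that the leading coefficient of $A$ is $1$.

Take $u=c+v+v_x$ with $v=q_{xx}$, and $P=D_x^4-\lambda$. The bilinear equation is $v_{xx}=\lambda-3v^2$, and the remainder of (4.1) is

$$(12\lambda+30c)\,v_x+(1+30c)(\lambda-3v^2).$$

It vanishes for $c=-1/30$ and $\lambda=1/12$. Thus (4.1) has the form

$$u=-\tfrac1{30}+2(\ln f)_{xx}+2(\ln f)_{xxx},\qquad\big(D_x^4-\tfrac1{12}\big)f\cdot f=0 .$$

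The resulting elliptic solutions are Kudryashov's [17]. The algorithm of [5] stops at $n=2$ and cannot find this form.

## 5. An Algorithm of Bilinearization

The input $W$ has algebraic coefficients in setting (C), and coefficients in $\overline{\mathbb Q}(x)$ in setting (V).

**Step 1** (optional, setting (C)). Compute $B$, $A$ and $P$ from Theorem 2 and test (3.5). If the test succeeds and one form is enough, stop.

**Step 2.** Treat $k$ as an indeterminate. Let $V=(W_k)^*$ in setting (C) and $V=(W^*)_k$ in setting (V). Substituting $U=\xi^{-a}$ in $V$ gives a power of $\xi$ times a polynomial $I(a)$.

* If $I\not\equiv0$, list all $a\le Rs$ and all positive integers at which $I$ vanishes identically in $k$ and $x$.
* If $I\equiv0$, list all $a<a_0(R,s)$.

**Step 3.** Run over the listed $a$, over $N\ge2$ within the bounds of Theorem 1, and over nonzero $e\in\{0,\dots,2N\}^d$. Write down the general form with $P_{2N}(e)=1$. Its coefficients are unknown constants in (C) and unknown functions in (V).

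**Step 4.** Change variables linearly so that $e$ becomes $(1,0,\dots,0)$. Compute $\operatorname{rem}W(u_0+Aq)$ and equate its coefficients to zero. For each coefficient of $A_a$ in turn, add the condition that it is nonzero.

**Step 5.** Test each system for consistency, by Gröbner bases in (C) and by differential elimination in (V). Return the consistent systems. If there are none, report that no form exists.

**Theorem 3.** *The algorithm terminates and decides whether $W$ has a form in setting (C), or a variable form in setting (V). In setting (C), Steps 2–5 describe all forms, up to scaling of $P$, by finitely many systems of polynomial equations and inequations.*

*Proof.* By Theorem 1, and by Lemma 2 with $g=\xi$, Steps 2 and 3 include the pair $(a,N)$ of every form. A nonzero polynomial of degree $2N$ cannot vanish on the whole grid $\{0,\dots,2N\}^d$. So every form admits one of the normalizations in Step 3, on a smaller domain in setting (V). By Lemma 1, the solutions of the systems in Step 4 are exactly the normalized forms.

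In setting (C), consistency is decided by the Nullstellensatz. In setting (V), we use two known results on finite systems of algebraic differential equations and inequations over $\overline{\mathbb Q}(x)$. Solvability in a differential field extension is decidable [18]. A system solvable in such an extension has an analytic solution on some domain [14, 19]. ∎

## 6. Applications

**Example 1.** The KdV, Kadomtsev–Petviashvili and Sawada–Kotera equations, normalized as in [5].

*Solution.* Theorem 2 gives the following data, and (3.5) holds in each case.

| Equation | $R$ | $B$ | $L^{\rm top}$ | $w_2^{\rm top}(k,k)$ | $A$ |
|---|---|---|---|---|---|
| KdV | 2 | $k_x$ | $k_x^3$ | $6k_x$ | $k_x^2$ |
| KP | 2 | $k_x^2$ | $k_x^4$ | $12k_x^2$ | $k_x^2$ |
| Sawada–Kotera | 3 | $k_x$ | $k_x^5$ | $-30k_x^3$ | $-k_x^2$ |

These agree with [5].

**Example 2.** The $x$-derivative of the Tzitzeica equation,

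$$W=uu_{xxt}-u_tu_{xx}+3u^2u_x=0 .$$

*Solution.* Take $u=1+q_{xt}$ and $P=D_x^3D_t+3D_x^2$. Then $E_P=u_{xx}+3uq_{xx}$ and

$$W=u\,\partial_tE_P-u_tE_P .$$

This is a form with a mixed derivative, a background and a multiplier depending on $u$. None of these is allowed in (1.1).

**Example 3.** The fifth-order family

$$u_t+u_{5x}+\beta uu_{3x}+\gamma u_xu_{xx}+\delta u^2u_x=0,\qquad\delta\ne0, \tag{6.1}$$

has a variable form if and only if $\beta=\gamma$ and $\beta^2=5\delta$. This is the Sawada–Kotera case.

*Solution.* In that case $u=(15/\beta)q_{xx}$ and $P=D_x^6+D_xD_t$ give a form. Conversely, suppose a variable form exists.

For $a<2$ we have $W^{[a]}=u_{5x}$, and for $a>2$ we have $W^{[a]}=\delta u^2u_x$. Lemma 2 with $g=\xi$ excludes both cases. For $a=2$, it shows that $A_2(x_0,k)/k_x^2$ is a root of a fixed cubic, hence independent of $k$. Thus

$$A=\alpha\partial_x^2+a_1\partial_x+a_2\partial_t+a_3,\qquad\alpha\not\equiv0 .$$

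Linearize the identity $W=\sum g_\beta\partial^\beta E$ of Lemma 1 at a solution. This gives $W'\circ A=\mathcal B\circ E'$ for some linear differential operator $\mathcal B$, where primes denote linearizations. Principal symbols multiply for any positive weights assigned to $(\partial_x,\partial_t)$.

With weights $(1,1)$, $P_{2N}$ divides $k_x^7$. So we may take $P_{2N}=k_x^{2N}$, with $N=2$ or $N=3$.

Suppose $N=2$, so that $E'$ is $\partial_x^4$ plus terms of order at most $3$. With weights $(1,5)$, the symbol of $W'$ is $k_t+k_x^5$. This is irreducible of degree $5$, so the symbol of $E'$ divides that of $A$. The former has weight at least $4$. Hence $a_2\not\equiv0$, and the symbol of $E'$ is $ck_t$ with $c\not\equiv0$.

With weights $(1,4)$, the symbol of $E'$ is then $k_x^4+ck_t$. It must divide $a_2k_x^5k_t$, which is impossible.

So $N=3$. Apply Lemma 2 with $k=(1,0)$. The function $h=2\ln g$ is an arbitrary solution of

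$$h^{(6)}+15h''h^{(4)}+15h''^3=0 .$$

Subtracting the derivative of this equation from $W^{[2]}(\alpha h'')/\alpha$ leaves

$$(\alpha\beta-15)h''h^{(5)}+(\alpha\gamma-15)h'''h^{(4)}+(\alpha^2\delta-45)h''^2h'''=0 .$$

All these derivatives are free, so $\alpha\beta=\alpha\gamma=15$ and $\alpha^2\delta=45$. Hence $\beta=\gamma$ and $\beta^2=5\delta$. ∎

In particular, the Lax equation, with $(\beta,\gamma,\delta)=(10,20,30)$, and the Kaup–Kupershmidt equation, with $(10,25,20)$, have no single logarithmic bilinear form. This holds for transformations of every order, for variable coefficients, and after any analytic change of independent variables. The usual bilinearizations of these two equations are systems with an auxiliary variable or function [9].

## 7. Conclusions

The existence of a KdV-type logarithmic bilinear form is decidable in settings (C) and (V), with no restriction on the order of the transformation. For the identities considered in [5], the form is unique and is given by (3.6).

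The results concern one bilinear equation for one function $f$. They do not cover bilinear systems, which some packages treat by ansatz [3, 6]. They also leave decidability open for equations that vanish on all plane waves.

The bound $a_0$ has not been optimized and is far too large for practical search. It is needed only when the polynomial $I$ of Step 2 vanishes identically. No implementation or timing is reported.
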